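\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.5cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\HH{\mathcal{H}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cHam}{\overline{\Ham}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Distortion in groups of Hamiltonian homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polterovich proved that finitely generated groups of Hamiltonian diffeomorphisms of a symplectically hyperbolic manifold contain no distorted elements. We show that this fails for Hamiltonian homeomorphisms in every dimension $2n \geq 4$. Every symplectic manifold of such dimension carries a Hamiltonian diffeomorphism which is distorted, at an arbitrarily high rate, in a finitely generated group of Hamiltonian homeomorphisms. All generators but one are smooth, and the remaining one is smooth away from a point. We also show that, after a stabilization, Hofer's norm bounds the number of $C^0$-small factors needed to express a Hamiltonian diffeomorphism supported in a polydisk.
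\end{abstract}

\maketitle

\section{Introduction and results}

Let $(M,\omega)$ be a symplectic manifold equipped with a Riemannian metric. For an open set $U \subseteq M$, let $\Ham(U)$ be the group of time-$1$ maps of Hamiltonians with compact support in $U$. A \emph{Hamiltonian homeomorphism} is a homeomorphism which is a uniform limit of elements of $\Ham(M)$ supported in a common compact set. These form a group $\cHam(M)$. We write $[f,g] = fgf^{-1}g^{-1}$.

In a group with a finite generating set, $|\cdot|$ stands for the word length. An element $z$ of infinite order is \emph{distorted} if $|z^m|/m \to 0$. We call an element $z \in \cHam(M)$ of infinite order \emph{arbitrarily distorted} if for every function $f : \NN \to \NN$ it lies in a finitely generated subgroup of $\cHam(M)$ in which
\[
	|z^{f(m)}| \leq m \qquad \text{for infinitely many } m .
\]
For $f(m) = m^2$ this implies, by subadditivity, that $z$ is distorted in that subgroup.

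Our main result is:

\begin{thm}\label{T:main}
Let $\dim M \geq 4$ and let $U \subseteq M$ be a non-empty open set. There is an autonomous Hamiltonian diffeomorphism $z \in \Ham(U)$ which is arbitrarily distorted in $\cHam(M)$. For each $f$ the generators can be chosen with support in $U$, so that all of them but one belong to $\Ham(U)$ and the remaining one is smooth away from a single point.
\end{thm}

The diffeomorphism $z$ is a pair of opposite radial twists in two disjoint balls. On product manifolds the twist can be replaced by any dynamics whatever. Let $X$ and $N$ be closed connected symplectic manifolds of positive dimension. Let $P \subset X$ be a symplectically embedded open polydisk, that is, a product of open planar disks. If $X$ is a surface, $P$ is just a disk.

\begin{thm}\label{T:product}
Let $\psi \in \Ham(P)$, $\psi \neq \id$. Suppose that $b \in \Ham(X)$ either displaces $\supp \psi$ or conjugates $\psi$ to $\psi^{-1}$. Then $[\psi,b] \times \id_N$ is arbitrarily distorted in $\cHam(X \times N)$.
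\end{thm}

In these examples the powers of the distorted element are commutators with a fixed $b$, so they are bounded in Hofer's norm
\[
	\|\phi\| = \inf_H \int_0^1 \left( \max H_t - \min H_t \right) \mathrm{d}t ,
\]
where $H$ runs over the compactly supported Hamiltonians generating $\phi$. The next theorem shows that, after a stabilization, a Hofer bound alone controls the size of a map in the $C^0$ sense. Fix a polydisk $P'$ with compact closure in $P$, and compute Hofer's norm in $\Ham(P')$.

\begin{thm}\label{T:hofer}
For every $\delta > 0$ there is a constant $C$ with the following property. For each $\phi \in \Ham(P')$, the map $\phi \times \id_N$ is a product of at most $C(1+\|\phi\|)$ elements of $\Ham(X \times N)$, each of which moves every point by less than $\delta$.
\end{thm}

These results concern the cost of twisting many times. Answering a question of Le Roux \cite{LR}, Khanevsky \cite{Kh} showed that the Hofer energy needed to carry a non-displaceable disk $m$ times around an annulus grows linearly in $m$. For a displaceable disk the energy stays bounded. So Hofer's norm misses a great deal of twisting.

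Word length in groups of diffeomorphisms does not miss it. Let $M$ be closed with $\pi_2(M) = 0$, and let $z \neq \id$ lie in a finitely generated subgroup of $\Ham(M)$. Polterovich \cite{Po} proved that $|z^m| \geq c \cdot v(m)$, where $c>0$ and $v$ is a function tending to infinity which depends only on $M$. One may take $v(m) = \sqrt{m}$ on tori, and $v(m) = m$ on symplectically hyperbolic manifolds, such as products of surfaces of higher genus. The proof uses two fixed points of $z$ with different actions. It yields cases of Zimmer's conjecture, because non-uniform lattices of higher rank contain exponentially distorted elements. For further results on smooth groups see \cite{FH, GK}.

It is natural to ask which of these lower bounds hold for homeomorphisms. Those given by $C^0$-continuous quasimorphisms or by the spectral norm do, see \cite{BKMS} and Remark~\ref{R:gamma}. Wang \cite{Wa} extended the action function to Hamiltonian homeomorphisms of surfaces which satisfy a boundedness condition, and used it to exclude distortion in groups of class $C^1$. Theorem~\ref{T:main} shows that in dimension at least four Polterovich's inequality fails for homeomorphisms, whatever the unbounded function $v$. A single singular point of a single generator destroys it. The dimension range is the same as in the $C^0$ counterexample to the Arnold conjecture of Buhovsky, Humili\`ere and Seyfaddini \cite{BHS1}. We know of no earlier example of a distorted Hamiltonian homeomorphism of a symplectically hyperbolic manifold. Our construction gives nothing on surfaces, and it does not produce actions of lattices.

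Without an invariant volume, distortion is common, as shown by Calegari and Freedman \cite{CF}, Avila \cite{Av}, Militon \cite{Mi}, and Le Roux and Mann \cite{LRM}. We borrow from \cite{CF, Av} the idea of storing a sequence of maps in disjoint shrinking balls, so that their infinite product is a single homeomorphism. In those papers the maps are shrunk by conjugation. This is impossible here, since conjugation preserves the volume and the displacement energy of the support. Instead we store only the restriction of each map to a thin neighborhood of a symplectic submanifold of positive codimension. Such a neighborhood can be squeezed into a small ball, and a symmetry of the map recovers from it the action of the map, by conjugation, on all diffeomorphisms with small support.

\medskip

The plan is as follows. In Section~\ref{S:small} we construct a finitely generated group which contains many elements with small support. Section~\ref{S:squeeze} contains the squeezing lemma. The two are combined in Section~\ref{S:dist} to prove Theorems~\ref{T:main} and~\ref{T:product}. Theorem~\ref{T:hofer} is proved in Section~\ref{S:hofer}.

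\section{Small supports}\label{S:small}

Throughout Sections~\ref{S:small} and~\ref{S:dist}, the pair $\Omega \subseteq M$ is of one of two kinds:
\begin{itemize}
	\item $\Omega = M$ is a closed connected symplectic manifold;
	\item $M$ is an open polydisk and $\Omega$ is a smaller polydisk with compact closure in $M$.
\end{itemize}
We use the following theorem of Banyaga \cite{Ba}. If $\Omega$ is closed and connected, then $\Ham(\Omega)$ is simple and perfect. If $\Omega$ is an open ball or polydisk, then the commutator subgroup of $\Ham(\Omega)$ is simple and equals the kernel of the Calabi homomorphism $\phi_H \mapsto \int_0^1 \int H_t \, \omega^n \, \mathrm{d}t$.

For a subgroup $G \subset \Ham(M)$ and $\delta > 0$, let $G_\delta$ be the subgroup generated by those elements of $G$ whose support has diameter less than $\delta$. Let $\overline{G_\delta}$ be its closure under uniform convergence. It is again a group.

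\begin{lem}\label{lm:small}
Let $b$ belong to the commutator subgroup of $\Ham(\Omega)$. There is a finitely generated subgroup $G \subset \Ham(M)$ such that for every $\delta > 0$
\[
	b \in G_\delta \qquad \text{and} \qquad \Ham(\Omega) \subset \overline{G_\delta} .
\]
\end{lem}

\begin{proof}
\emph{Step 1: a local model.} Let $B_r \subset \RR^{2n}$ be the open ball of radius $r$ about the origin. We construct a finitely generated $G \subset \Ham(\RR^{2n})$ with $\Ham(B_1) \subset \overline{G_\delta}$ for all $\delta$. We may assume that $\delta < 1$.

Let $a(x) = \alpha(|x|^2)$ be a smooth function with $\alpha' < 0$ on $[0,1)$ and $\alpha = 0$ on $[1,\infty)$. Take also the $2n$ linear Hamiltonians which generate translations along the coordinate axes, and cut them off outside $B_{10}$. Let $G$ be generated by the time-$1$ and time-$\sqrt{2}$ maps of these $2n+1$ functions. Put $\Lambda = \ZZ + \sqrt{2}\,\ZZ$, and write $F_v = F(\,\cdot - v)$ for a translate of a function $F$. If $v \in \Lambda^{2n}$ and $|v| \leq 5$, then some element of $G$ acts on $B_1$ as the translation by $v$. Hence $G$ contains the time-$t$ map of $a_v$ for all such $v$ and all $t \in \Lambda$.

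Choose $w \in \Lambda^{2n}$ with $|w|$ slightly less than $2$, so that the lens $\supp a \cap \supp a_w$ has diameter less than $\delta/2$. The Poisson bracket
\[
	F(x) = \{a, a_w\}(x) = \pm 4\, \alpha'(|x|^2)\, \alpha'(|x-w|^2)\, \omega(x,w)
\]
is supported in the lens and is not identically zero.

For any homeomorphisms $f,g$, the commutator $[f,g]$ is supported in $Y \cup f(Y) \cup g(Y)$, where $Y = \supp f \cap \supp g$. Therefore, for $v \in \Lambda^{2n}$ with $|v| \leq 3$ and for small $t \in \Lambda$, the commutator of the time-$t$ maps of $a_v$ and $a_{v+w}$ lies in $G_\delta$. As $t \to 0$, the $\lfloor \tau / t^2 \rfloor$-th power of this commutator converges uniformly to the time-$\tau$ map of $\pm F_v$. So $\overline{G_\delta}$ contains the flow of $F_v$. By continuity this holds for all $v \in \RR^{2n}$ with $|v| \leq 3$. By the Trotter product formula, $\overline{G_\delta}$ contains the flow of every linear combination of these functions.

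The restrictions of such combinations are dense in $C^2(\overline{B}_{3/2})$. Indeed, a continuous functional which annihilates them is a distribution $T$ supported in $\overline{B}_{3/2}$. It annihilates all translates of $F$, since those with $|v| > 3$ vanish near $\overline{B}_{3/2}$. Thus the convolution of $T$ with $F(-\,\cdot)$ is zero. Both Fourier transforms are entire functions and $F \neq 0$, so $T = 0$.

Let $\phi \in \Ham(B_1)$. Approximate its Hamiltonian on $\overline{B}_{3/2}$ by such combinations, piecewise constant in time. This gives $g_j \in \overline{G_\delta}$ which converge to $\phi$ uniformly on $\overline{B}_1$.

Now let $u \neq \id$ be an element of the flow of a translate $F_v$ supported in $B_1$. For large $j$ the set $g_j(B_1)$ contains $\phi(\supp u)$, by a degree argument. It follows that $g_j u g_j^{-1} \to \phi u \phi^{-1}$ uniformly on all of $\RR^{2n}$. So $\overline{G_\delta}$ contains the normal closure of $u$ in $\Ham(B_1)$. Since $F$ is a Poisson bracket, the Calabi invariant of $u$ is zero. By Banyaga's theorem the normal closure is the whole kernel of the Calabi homomorphism. This kernel is $C^0$-dense in $\Ham(B_1)$, because maps supported in an arbitrarily small ball take all Calabi values. Hence $\Ham(B_1) \subset \overline{G_\delta}$.

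\smallskip

\emph{Step 2: density.} The generators in Step 1 are supported in some ball $B_R$. Cover $\overline{\Omega}$ by finitely many images of $B_1$ under conformally symplectic embeddings $\overline{B}_R \to M$. Let $G$ be generated by the corresponding copies of the local model. Using a partition of unity and the Trotter formula, we get $\Ham(\Omega) \subset \overline{G_\delta}$ for all $\delta$. This property persists when $G$ is enlarged.

\smallskip

\emph{Step 3: the element $b$.} Here we use the classical double commutator trick, see \cite{Ep}. The commutator subgroup of $\Ham(\Omega)$ is simple. So it is generated by the conjugates of one non-trivial commutator of two maps supported in a small ball. Thus $b$ is a finite product of commutators $[c,d]$, where in each factor $c$ and $d$ are supported in a compact set which is displaceable by $\Ham(\Omega)$. Add all these $c$ and $d$ to the generators of $G$, and let $\ell \geq 1$ be a common Lipschitz constant for them.

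Consider one factor and any $\delta > 0$. By Step 2, some $g \in G_\delta$ displaces $\supp c \cup \supp d$. Then $g c^{-1} g^{-1}$ commutes with $c$ and $d$, so
\[
	[c,d] = [[c,g],d].
\]
Conjugation by $c$ or by $d$ multiplies the diameter of a support by at most $\ell$. Hence $[c,g] \in G_{\ell\delta}$ and $[c,d] \in G_{\ell^2\delta}$. Since $\delta$ is arbitrary, $b \in G_\delta$ for all $\delta$.
\end{proof}

\section{Squeezing}\label{S:squeeze}

Call a compact set $K \subset \Omega$ \emph{squeezable} in $\Omega$ if every non-empty open subset of $\Omega$ contains $\chi(K)$ for some $\chi \in \Ham(\Omega)$. If $\Omega$ is connected, then $\Ham(\Omega)$ acts on it transitively. It is then enough to consider neighborhoods of one point.

The next lemma is a form of the h-principle for symplectic submanifolds. We need an isotopy which stays in a fixed region, so we give a direct proof. The wrapping construction goes back to an observation of Polterovich which is used in \cite{Gu}.

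\begin{lem}\label{lm:squeeze}
Let $P \subset \CC^k$ be an open polydisk and $V \subset \CC^l$ an open ball, both centered at the origin, with $k,l \geq 1$. For every compact $Q \subset P$ the set $Q \times \{0\}$ is squeezable in $P \times V$.
\end{lem}

\begin{proof}
Let $O$ be a neighborhood of the origin in $P \times V$. Let $A_j$ be the area of the $j$-th factor of $P$. On this factor use polar coordinates $\theta_j \in \RR/\ZZ$, $r_j \in (0,A_j)$, in which the area form is $\mathrm{d}\theta_j \wedge \mathrm{d}r_j$. Choose $A_j' < A_j$ so that the $j$-th projection of $Q$ lies in $\{r_j < A_j'\}$ together with its center. Choose $\lambda_0 < 1$ and a small $\rho > 0$ with $\rho + A_j'/\lambda_0 < A_j$ for all $j$.

Let $R = \prod_j [0,1] \times [0,A_j']$, with coordinates $(q_j,p_j)$. For $\lambda \geq \lambda_0$ the formulas
\[
	\theta_j = \lambda q_j \bmod 1, \qquad r_j = \rho + p_j/\lambda
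\]
define a symplectic immersion $J_\lambda$ of a neighborhood of $R$ into $P$. For $\lambda = \lambda_0$ it embeds $R$ onto a product of topological disks of areas $A_j'$. Any two smooth closed disks of equal area in an open disk are Hamiltonian isotopic. Applying such isotopies in each factor, and cutting off their product in $P \times V$, we may assume that $Q \subset J_{\lambda_0}(R)$.

Write the points of $\CC^l$ as $(s,t,y')$, where $s + it$ is the first coordinate. Fix $\alpha \in \RR^k$ with rationally independent entries, and put
\[
	E_{\lambda,\varepsilon}(q,p,s,t,y') = \big( J_\lambda(q,\, p - \varepsilon t \alpha),\; s + \varepsilon \langle \alpha, q \rangle,\; t,\; y' \big).
\]
This is a linear symplectic map followed by $J_\lambda \times \id$. So it is a symplectic immersion of a neighborhood of $R \times \{0\}$.

Suppose that two points $(q,p,0)$ and $(q',p',0)$ of $R \times \{0\}$ have the same image. Then
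\[
	p = p', \qquad \lambda (q - q') \in \ZZ^k, \qquad \varepsilon \langle \alpha, q - q' \rangle = 0 .
\]
If $\lambda < 1$ or $\varepsilon > 0$, this forces $q = q'$.

Start from $(\lambda,\varepsilon) = (\lambda_0,0)$. First increase $\varepsilon$ to a small $\varepsilon_1 > 0$, then increase $\lambda$ to a large $\lambda_1$. Along this path $E_{\lambda,\varepsilon}$ is injective on $R \times \{0\}$ and maps it into $P \times V$. By compactness, all these maps embed one convex neighborhood of $R \times \{0\}$ into $P \times V$. A path of symplectic embeddings of a convex open set is generated by a time-dependent Hamiltonian defined on the images. Cutting it off, we obtain $\chi \in \Ham(P \times V)$ with
\[
	\chi \circ E_{\lambda_0,0} = E_{\lambda_1,\varepsilon_1} \quad \text{on } R \times \{0\}.
\]
If $\rho$, $\varepsilon_1$ and $1/\lambda_1$ are small enough, the image of the right-hand side lies in $O$. Hence $\chi(Q \times \{0\}) \subset O$.
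\end{proof}

\section{Distortion}\label{S:dist}

Call a family $\HH \subset \Ham(M)$ \emph{thin} if there exist
\begin{itemize}
	\item a compact set $Z \subseteq M$ which contains the supports of all $h \in \HH$,
	\item a finitely generated subgroup $S \subset \Ham(M)$ which commutes with all $h \in \HH$,
	\item a compact set $K$ which is squeezable in $\Omega$,
\end{itemize}
such that every open neighborhood $W$ of $K$ contains an open set $W'$ with the following two properties:
\begin{enumerate}
	\item[(a)] each $h \in \HH$ coincides on $W'$ with an element of $\Ham(W)$;
	\item[(b)] the sets $s(W')$, $s \in S$, cover $Z$.
\end{enumerate}

\begin{prop}\label{P:store}
Let $\HH$ be a thin family and let $b$ belong to the commutator subgroup of $\Ham(\Omega)$. There are a finite set $\mathcal{F} \subset \Ham(M)$ and integers $L_1, L_2, \ldots$ with the following property. For every sequence $h_1, h_2, \ldots \in \HH$ there is $\Psi \in \cHam(M)$, smooth away from one point, such that for each $k$ the commutator $[h_k,b]$ is a word of length at most $L_k$ in $\mathcal{F} \cup \{\Psi\}$.
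\end{prop}

The point is that the numbers $L_k$ do not depend on the sequence $(h_k)$.

\begin{proof}
Take the group $G$ of Lemma~\ref{lm:small} and enlarge it so that it contains $S$. Let $\mathcal{F}$ be a finite generating set of $G$. Choose open balls $O_1, O_2, \ldots \subset \Omega$ with disjoint closures which shrink to a point $o \in \Omega$ outside these closures. For each $k$ we make the following choices, none of which involves the sequence $(h_k)$.

The set $K$ is squeezable and $\Ham(\Omega) \subset \overline{G}$. So there is $\chi_k \in G$ with $\chi_k(K) \subset O_k$. Put $W_k = \chi_k^{-1}(O_k)$, and let $W_k' \subset W_k$ satisfy (a) and (b). By (b) and the compactness of $Z$, there is $\delta_k > 0$ such that every set of diameter less than $\delta_k$ which meets $Z$ lies in $s(W_k')$ for some $s \in S$. By Lemma~\ref{lm:small} we may write
\begin{equation}\label{eq:frag}
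	b = u_{k,1} \cdots u_{k,m_k}, \qquad u_{k,i} \in G, \quad \operatorname{diam} \supp u_{k,i} < \delta_k .
\end{equation}
For each factor whose support meets $Z$, fix $s_{k,i} \in S$ with $\supp u_{k,i} \subset s_{k,i}(W_k')$.

Now let a sequence $(h_k)$ be given. By (a) there is $\widehat{h}_k \in \Ham(W_k)$ which coincides with $h_k$ on $W_k'$. Put
\[
	\psi_k = \chi_k \widehat{h}_k \chi_k^{-1} \in \Ham(O_k), \qquad \Psi = \psi_1 \psi_2 \psi_3 \cdots .
\]
The balls $O_k$ are disjoint and their diameters tend to zero. Hence the partial products converge uniformly to a homeomorphism $\Psi \in \cHam(M)$, which is smooth away from $o$. By construction,
\begin{equation}\label{eq:agree}
	\Psi_k := \chi_k^{-1} \Psi \chi_k \quad \text{coincides with } h_k \text{ on } W_k' .
\end{equation}

Let $u = u_{k,i}$ be a factor in \eqref{eq:frag}. If $\supp u$ misses $Z$, then $h_k u h_k^{-1} = u$. Otherwise put $s = s_{k,i}$ and $u' = s^{-1} u s$, so that $\supp u' \subset W_k'$. A conjugate $g u' g^{-1}$ depends only on the restriction of $g$ to $\supp u'$. Since $s$ commutes with $h_k$, we get from \eqref{eq:agree}
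\[
	h_k u h_k^{-1} = s \, h_k u' h_k^{-1} s^{-1} = s \, \Psi_k u' \Psi_k^{-1} s^{-1} .
\]
The right-hand side is a word in $s$, $u$, $\chi_k$ and $\Psi$. The first three are elements of $G$ which were fixed in advance. Multiplying these expressions over $i$, and then by $b^{-1} \in G$, we write $[h_k,b]$ as a word in $\mathcal{F} \cup \{\Psi\}$. The word does not depend on the sequence $(h_k)$. Let $L_k$ be its length.
\end{proof}

Suppose that the powers of some $h$ form a thin family, and that $h$ commutes with $bhb^{-1}$. Then $z = [h,b]$ satisfies
\[
	z^m = [h^m, b] \qquad \text{for all } m .
\]
Given $f : \NN \to \NN$, choose an increasing sequence $n_k \geq L_k$ and apply the proposition to $h_k = h^{f(n_k)}$. In the group generated by $\mathcal{F}$, $z$ and $\Psi$ we obtain $|z^{f(n_k)}| \leq n_k$ for all $k$. So $z$ is arbitrarily distorted provided that it has infinite order. It remains to find thin families.

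\begin{proof}[Proof of Theorem~\ref{T:main}]
After rescaling $\omega$, the set $U$ contains a Darboux polydisk of radius $6$ in $\CC^n$. All our maps will be compactly supported in this polydisk, so we may take it as $M$. Let $\Omega$ be the polydisk of radius $5$. Since $n \geq 2$, we can write $\CC^n = \CC^{n-2} \times \CC^2$ with coordinates $(x,y_1,y_2)$. The group $U(2)$ acts on the second factor.

Let $\HH$ be the group of time-$1$ maps of $U(2)$-invariant Hamiltonians $H_t$ with compact support in the unit ball $B_1$. We claim that $\HH$ is thin. Put
\[
	Z = \overline{B}_1, \qquad K = \overline{B}_1 \cap \{y_2 = 0\}.
\]
By Lemma~\ref{lm:squeeze}, $K$ is squeezable in $\Omega$.

Choose finitely many elements of $SU(2)$ which generate a dense subgroup. Each is the time-$1$ map of a quadratic Hamiltonian. Multiply these Hamiltonians by a radial cutoff function equal to $1$ on $B_2$, and let $S$ be generated by the resulting time-$1$ maps. Then $S$ preserves $B_2$ and acts on it through a dense subgroup of $SU(2)$. In particular $S$ commutes with $\HH$.

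Let $W$ be a neighborhood of $K$. For small $\eta > 0$ it contains $B_{1+\eta} \cap \{|y_2| < 2\eta\}$. Put
\[
	W' = B_{1+\eta} \cap \{|y_2| < \eta\}.
\]
Let $\beta$ be a smooth function of $|y_2|^2$ which equals $1$ for $|y_2| \leq \eta$ and is supported in $\{|y_2| < 2\eta\}$. An invariant Hamiltonian $H_t$ is unchanged by rotations of $y_2$, so its flow preserves $|y_2|$. Therefore the flows of $H_t$ and $\beta H_t$ coincide on $W'$. The second Hamiltonian has compact support in $W$, which gives (a). Every point of $Z$ is carried into $K$ by an element of $SU(2)$, hence into $W'$ by an element of $S$. This gives (b) and proves the claim.

Let $h \in \HH$ be the time-$1$ map of a non-zero radial function $H$ with compact support in $B_1$. It has infinite order. Choose $b \in \Ham(\Omega)$ which displaces $\overline{B}_1$. Precomposing $b$ with a map supported away from $\overline{B}_1$, we may assume that its Calabi invariant vanishes. Then $b$ lies in the commutator subgroup of $\Ham(\Omega)$. The maps $h$ and $bhb^{-1}$ have disjoint supports. So $z = [h,b]$ has infinite order and is generated by the autonomous Hamiltonian $H - H \circ b^{-1}$. By the discussion after Proposition~\ref{P:store}, $z$ is arbitrarily distorted, and $\Psi$ is the only generator which is not smooth.
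\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:product}]
Take $\Omega = M = X \times N$. Then $b \times \id$ lies in the commutator subgroup, because $\Ham(M)$ is perfect. Choose a compact set $Q \subset P$ which contains the support of a Hamiltonian generating $\psi$. All powers of $\psi$ are then generated by Hamiltonians supported in $Q$.

We check that $\HH = \{\psi^m \times \id \mid m \in \ZZ\}$ is thin. Fix $y_0 \in N$ and put
\[
	Z = Q \times N, \qquad K = Q \times \{y_0\}.
\]
By Lemma~\ref{lm:squeeze}, applied to a Darboux ball about $y_0$, the set $K$ is squeezable in $M$. By Lemma~\ref{lm:small} there is a finitely generated subgroup $S_N \subset \Ham(N)$ which is $C^0$-dense. All its orbits in $N$ are dense. Put $S = \id \times S_N$. This group commutes with $\HH$.

A neighborhood $W$ of $K$ contains a product $Q' \times V$, where $Q'$ is an open neighborhood of $Q$ and $V$ is a ball about $y_0$. Let $\beta$ be a function with compact support in $V$ which equals $1$ on a smaller ball $V'$. Put $W' = Q' \times V'$. If $H_t(x)$ is supported in $Q$ and generates $\psi^m$, then $H_t(x) \beta(y)$ generates an element of $\Ham(W)$ which coincides with $\psi^m \times \id$ on $W'$. This is (a). Property (b) holds because the orbits of $S_N$ are dense.

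Under either hypothesis on $b$, the map $\psi$ commutes with $b \psi b^{-1}$. A diffeomorphism of finite order of a connected manifold which fixes a non-empty open set pointwise is the identity, so $\psi$ has infinite order. The commutator $[\psi,b]$ either equals $\psi^2$ or coincides with $\psi$ on $\supp \psi$. Hence it has infinite order as well. The theorem now follows from the discussion after Proposition~\ref{P:store}.
\end{proof}

\begin{rem}
The generator $\Psi$ can be chosen to be a hameomorphism in the sense of Oh and M\"uller \cite{OM}. For this choose a smaller ball $O_k' \subset O_k$ which is displaced by the time-$1$ map of a flow $\sigma_k^t$, generated by a function supported in $O_k$ and bounded by $1/k$. Run the proof of Proposition~\ref{P:store} with the balls $O_k'$, and replace $\psi_k$ by $[\psi_k,\sigma_k^1]$. This does not change $\Psi$ on $O_k'$. The path $t \mapsto [\psi_k,\sigma_k^t]$ is generated by a Hamiltonian supported in $O_k$ and bounded by $2/k$. So both the isotopies and the Hamiltonians of the partial products converge uniformly.
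\end{rem}

\begin{rem}\label{R:gamma}
On a closed symplectically aspherical manifold the spectral norm $\gamma$ extends continuously to $\cHam(M)$, by \cite{BHS2}. It is subadditive, so $\gamma(z^m) \leq C\,|z^m|$ in every finitely generated subgroup. Thus an element whose spectral norm grows linearly is never distorted. The action difference of two fixed points of our diffeomorphism $z$ also grows linearly under iteration. Theorem~\ref{T:main} shows that, in contrast to $\gamma$, this difference cannot be bounded by any subadditive function on $\cHam(M)$ when $\dim M \geq 4$.
\end{rem}

\section{Hofer's norm}\label{S:hofer}

\begin{proof}[Proof of Theorem~\ref{T:hofer}]
Call an element of $\Ham(X \times N)$ \emph{short} if it moves every point by less than $\delta$. Let $Q$ be the closure of $P'$. By Lemma~\ref{lm:squeeze}, for each $y \in N$ some Hamiltonian diffeomorphism maps $Q \times \{y\}$ into a ball of diameter less than $\delta$. The same is then true for $Q \times V$, where $V$ is a small neighborhood of $y$. By compactness we obtain an open cover $V_1, \ldots, V_r$ of $N$ and maps $\chi_1, \ldots, \chi_r \in \Ham(X \times N)$ such that each $\chi_j(Q \times V_j)$ has diameter less than $\delta$.

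Cutting the isotopies into short pieces, we write every $\chi_j^{\pm 1}$ as a product of at most $C_1$ short elements. If $g \in \Ham(X \times N)$ is supported in $Q \times V_j$, then $\chi_j g \chi_j^{-1}$ is short. So $g$ is a product of at most $2C_1 + 1$ short elements.

Let $\beta_1, \ldots, \beta_r$ be a partition of unity with $\supp \beta_j \subset V_j$, and put $\sigma_j = \beta_1 + \cdots + \beta_j$, $\sigma_0 = 0$. Let $\phi$ be generated by a Hamiltonian $H$ with compact support in $P'$, and assume first that
\[
	\int_0^1 \max |H_t| \, \mathrm{d}t \leq \varepsilon .
\]
Denote by $g_j$ the time-$1$ map of $H_t(x) \sigma_j(y)$. Then $g_0 = \id$ and $g_r = \phi \times \id$.

The $N$-component of the vector field of $H_t \sigma_j$ is $H_t$ times the Hamiltonian vector field of $\sigma_j$. No derivative of $H$ enters it. Hence along these flows the $N$-coordinate of any point moves by at most $C_2 \varepsilon$, where $C_2$ depends only on the partition of unity. Fix $\varepsilon$ so small that the closed $C_2\varepsilon$-neighborhood of $\supp \beta_j$ lies in $V_j$ for all $j$. The Hamiltonians $H_t \sigma_{j-1}$ and $H_t \sigma_j$ agree outside $Q \times \supp \beta_j$. A trajectory which starts outside the product of $Q$ with that neighborhood never enters $Q \times \supp \beta_j$. Therefore $g_{j-1}^{-1} g_j$ is supported in $Q \times V_j$, and
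\[
	\phi \times \id = (g_0^{-1} g_1)(g_1^{-1} g_2) \cdots (g_{r-1}^{-1} g_r)
\]
is a product of at most $r(2C_1+1)$ short elements.

For a general $\phi \in \Ham(P')$ choose a generating Hamiltonian of Hofer length less than $\|\phi\| + 1$. It has compact support, so $\max |H_t| \leq \max H_t - \min H_t$. We can therefore cut its flow into at most $1 + (\|\phi\| + 1)/\varepsilon$ pieces of the kind just treated. This proves the theorem with $C = r(2C_1+1)(1 + 1/\varepsilon)$.
\end{proof}

As an example, let $X$ be a surface and let $\mathbb{A} \subset P'$ be an annulus. A displaceable disk in $\mathbb{A}$ can be carried $m$ times around $\mathbb{A}$ by maps $\phi_m$ whose Hofer norms are bounded independently of $m$, see \cite{LR, Kh}. By Theorem~\ref{T:hofer}, the maps $\phi_m \times \id_N$ are then bounded for every subadditive function on $\Ham(X \times N)$ which is bounded on a $C^0$-neighborhood of the identity.

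\end{document}
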